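\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

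\title[Shift models and strong generators]
{Short proofs of the shift model and strong generator theorems
for the hyperfinite type $\mathrm{II}_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted shift, $K_0$-group, strongly irreducible operator,
strong generator, basic construction}
\subjclass[2020]{Primary 46L10; Secondary 47C15, 46L80}

\begin{abstract}
In this paper, we give short proofs of the three main theorems of Fang, Jiang,
Ma, and Shi on the operators $uf(v)$ in the hyperfinite type $\mathrm{II}_1$
factor $\cR$. The principal simplification concerns strong generators. We show
that the linear weight $f(z)=1-z$ suffices: every operator similar to $u(1-v)$
generates $\cR$, and $u(1-v)$ stays strongly irreducible in every type
$\mathrm{II}_1$ factor that contains $\cR$ irreducibly. Both assertions come
from one telescoping sum of traces. We also realize the commutants of
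unilateral and of noninvertible bilateral weighted shifts by a single
construction, and we deduce all three $K_0$-computations from the
Beurling--Lax--Halmos theorem.
\end{abstract}

\maketitle

\section{Introduction}

Much of single operator theory can be restated inside a factor by requiring
all auxiliary operators to lie in that factor. The Fuglede--Kadison
determinant \cite{FK} and the invariant subspaces of Haagerup and Schultz
\cite{HS} are familiar outcomes of this point of view. Recently, Fang, Jiang,
Ma, and Shi \cite{FJMS} applied it to weighted shifts and to strong
irreducibility. Our purpose is to reprove their Theorems A, B, and C, at full
strength, by shorter arguments. No result of \cite{FJMS} is assumed.

Fix an irrational number $\theta$ and put $\alpha=e^{2\pi i\theta}$. The
hyperfinite type $\mathrm{II}_1$ factor $(\cR,\tau)$ is generated by unitaries
$u$ and $v$ with
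\[
vu=\alpha uv,
\]
and $\cA_\theta=C^*(u,v)$ is the irrational rotation algebra. An operator
$uf(v)$, with $f$ a bounded measurable function on the circle $\bT$, is called
\emph{homogeneous} of degree one. Shields \cite{Shields} described the
commutant of an injective weighted shift by formal power series. Zhu, Fang, and
Shi \cite[proof of Theorem 4.4]{ZFS} found a similar expansion for the relative
commutant of $uf(v)$ when $f$ is continuous and has a nonempty null set of
zeros. The first theorem identifies the two kinds of algebras.

\begin{mainthm}[\cite{FJMS}]\label{thmA}
Suppose that $T=uf(v)\in\cR$ and $f\ne0$ almost everywhere. For a suitable
injective bilateral weighted shift $B$, there is an isometric algebra
isomorphism of $\{T\}'\cap\cR$ onto $\{B\}'$ taking $T$ to $B$. When $T$ is
not invertible, one can also choose $B$ to be an injective unilateral weighted
shift.

In the other direction, let $B$ be an injective weighted shift that is either
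unilateral, or bilateral and noninvertible. For a suitable injective
noninvertible $T=uf(v)\in\cR$, there is a Banach algebra isomorphism of
$\{T\}'\cap\cR$ onto $\{B\}'$ taking $T$ to $B$.
\end{mainthm}

The two halves are Theorems~\ref{thm:model} and~\ref{thm:realization}. The
first half is a compressed form of the argument in \cite{FJMS}. For the second
we keep the idea, from \cite[Section 6]{FJMS}, of placing finite pieces of $B$
between the visits of an orbit to a nowhere dense set. The delicate step is to
choose nonzero weights on that set. It is done there through an infinite
sequence of return-time partitions, and here by one formula.

The second theorem computes the group $K_0$, by which we mean the Grothendieck
group of the monoid of equivalence classes of idempotent matrices. The spectral
radius is denoted by $r$.

\begin{mainthm}[\cite{FJMS}]\label{thmB}
Suppose that $T=uf(v)\in\cR$ and $f\ne0$ almost everywhere.
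\begin{enumerate}
\item For continuous $f$, one has $K_0(\{T\}'\cap\cA_\theta)\cong\bZ$.
\item For noninvertible $T$ with $r(T)=\|T\|$, one has
$K_0(\{T\}'\cap\cR)\cong\bZ$.
\item For invertible $T$ with $r(T)=\|T\|=b$ and
$r(T^{-1})=\|T^{-1}\|=a^{-1}$, where $0<a<b$, one has
$\{T\}'\cap\cR\cong H^\infty(\{a<|z|<b\})$ and $K_0(\{T\}'\cap\cR)\cong\bZ$.
\end{enumerate}
\end{mainthm}

These assertions are Propositions~\ref{prop:Hinfty} and~\ref{prop:Atheta}. The
original proof invokes the Novodvorskii--Taylor theorem \cite{Taylor} for (1)
and a theorem of Brudnyi and Sasane \cite{BS} for (2) and (3). We reduce all
three parts to one classical fact about $H^\infty$ of a disc or an annulus,
and we include its proof.

An element $T$ of a factor $\cM$ is \emph{strongly irreducible} relative to
$\cM$ if $0$ and $1$ are the only idempotents in $\{T\}'\cap\cM$. Fang, Jiang,
Lin, and Xu \cite{FJLX} showed that $u+v$ generates $\cR$ and is strongly
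irreducible relative to $\cR$. They proposed relating this notion to
\emph{irreducible} subfactors, those with trivial relative commutant, and to
the Jones index \cite{Jones}. Following \cite{FJMS}, we call $T\in\cR$ a
\emph{strong generator} if $W^*(XTX^{-1})=\cR$ whenever $X\in\cR$ is
invertible.

\begin{mainthm}[\cite{FJMS}]\label{thmC}
\leavevmode
\begin{enumerate}
\item Some operator $T=uf(v)$ is both a strong generator of $\cR$ and strongly
irreducible relative to each type $\mathrm{II}_1$ factor in which $\cR$ is
irreducible.
\item Strongly irreducible operators exist in each type $\mathrm{II}_1$ factor
with separable predual.
\item The index of any irreducible subfactor of $\cR$ equals $[\cR:W^*(T)]$
for some $T$ that is strongly irreducible relative to $\cR$.
\end{enumerate}
\end{mainthm}

Here our proof differs entirely from the original one. In
\cite[Section 9]{FJMS}, the weight is built from a series with singularities
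along a dense orbit. Strong generation is obtained through spectral measures,
Bernstein's inequality, and an ergodic limit in the measure topology, and
irreducible inclusions require a separate argument. We show in
Theorem~\ref{thm:SG} that
\[
T=u(1-v)
\]
satisfies (1). The factor $1-v$ makes a sum of traces telescope, which excludes
nontrivial trace-class idempotents commuting with $T$ in any semifinite algebra
containing $\cR$ irreducibly. In a type $\mathrm{II}_1$ factor this is strong
irreducibility. In the basic construction for $W^*(XTX^{-1})\subseteq\cR$ it is
strong generation. To our knowledge, it was not known that this operator, or
$u+v$, satisfies (1). Parts (2) and (3) then follow as in \cite{FJMS}; see
Corollary~\ref{cor:applications}. We do not treat the results of \cite{FJMS}
beyond these three theorems, such as the example with $K_0\cong\bZ^2$.

\emph{Organization of the paper.}
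Section~\ref{sec:pre} contains a comparison principle for algebras with Fourier
expansions. Theorem~\ref{thmA} is proved in Section~\ref{sec:shift} and
Theorem~\ref{thmB} in Section~\ref{sec:K0}. Section~\ref{sec:SG} proves
Theorem~\ref{thmC} and can be read independently of the others.

\tableofcontents

\section{Preliminaries}\label{sec:pre}

Let $\mu$ be normalized Haar measure on $\bT$. We identify $W^*(v)$ with
$L^\infty(\bT,\mu)$, so that $g(v)u=ug(\alpha v)$ and
$L^2(\cR)=\bigoplus_{n\in\bZ}u^nL^2(W^*(v))$. A \emph{weighted shift} is a
bounded operator $Be_j=w_je_{j+1}$ on $\ell^2(\bZ)$ (bilateral) or on
$\ell^2(\bZ_{\geqslant0})$ (unilateral). Discs and annuli are open and centered
at $0$, and annuli have positive inner radius.

\subsection{Fej\'er sums and comparison of norms}

The method of this subsection goes back to \cite{Shields} and is used
throughout \cite{FJMS}. We state it once, in a form that covers every case we
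need.

\begin{definition}
Let $\cA$ be an ultraweakly closed unital algebra of operators and let
$t\in\cA$ be nonnilpotent. Put $\Lambda=\bZ$ if $t$ is invertible in $\cA$, and
$\Lambda=\bZ_{\geqslant0}$ otherwise. We call $(\cA,t)$ a \emph{shift algebra}
if there is a strongly continuous unitary representation $(U_z)_{z\in\bT}$ such
that $\pi_z=\operatorname{Ad}U_z$ preserves $\cA$ and
\[
\cA_n:=\{y\in\cA\colon\pi_z(y)=z^ny\text{ for all }z\in\bT\}=
\begin{cases}\bC t^n,&n\in\Lambda,\\ \{0\},&n\notin\Lambda.\end{cases}
\]
A \emph{$\Lambda$-polynomial} is a linear combination of the functions $z^n$,
$n\in\Lambda$.
\end{definition}

For $x\in\cA$, define scalars $\widehat x(n)$ by
$\int_\bT z^{-n}\pi_z(x)\,d\mu(z)=\widehat x(n)t^n$ for $n\in\Lambda$, and put
$\widehat x(n)=0$ for $n\notin\Lambda$. These functionals are ultraweakly
continuous, and for $k,n\in\Lambda$,
\begin{equation}\label{eq:coeff}
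|\widehat x(n)|\,\|t^n\|\leqslant\|x\|,\qquad
\widehat{t^kx}(n)=\widehat x(n-k).
\end{equation}
Given a sequence $c=(c_n)_{n\in\Lambda}$, write
\[
c^{[N]}(z)=\sum_{n\in\Lambda,\ |n|\leqslant N}
\Bigl(1-\frac{|n|}{N+1}\Bigr)c_nz^n.
\]
The operator $\widehat x^{[N]}(t)$ is the average of $\pi_z(x)$ against the
Fej\'er kernel. Hence it has norm at most $\|x\|$ and converges ultraweakly to
$x$. The convergence is in norm if $z\mapsto\pi_z(x)$ is norm continuous. In
particular, $\cA$ is commutative.

\begin{lemma}\label{lem:comparison}
Let $(\cA,t)$ and $(\cB,s)$ be shift algebras with the same $\Lambda$. Suppose
that $\|p(s)\|\leqslant\|p(t)\|\leqslant C\|p(s)\|$ for all
$\Lambda$-polynomials $p$. Then there is an algebra isomorphism
$\Phi\colon\cA\to\cB$ with $\Phi(t)=s$ and
$\|\Phi(x)\|\leqslant\|x\|\leqslant C\|\Phi(x)\|$ for all $x\in\cA$.
\end{lemma}

\begin{proof}
Each $x\in\cA$ is determined by $\widehat x$, and
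$\|x\|=\sup_N\|\widehat x^{[N]}(t)\|$. Conversely, if
$\sup_N\|c^{[N]}(t)\|<\infty$, then any ultraweak cluster point of
$c^{[N]}(t)$ has coefficients $c$. The same holds in $\cB$. Thus the two
algebras have the same coefficient sequences, and matching coefficients gives
a linear bijection $\Phi$ with $\Phi(t)=s$ and the stated bounds. It is
multiplicative because, in either algebra,
\[
\widehat{xy}(n)=\lim_{N\to\infty}\sum_{|k|\leqslant N}
\Bigl(1-\frac{|k|}{N+1}\Bigr)\widehat x(k)\,\widehat y(n-k).\qedhere
\]
\end{proof}

\subsection{Relative commutants}

We next record the three examples to be compared.

\begin{lemma}\label{lem:examples}
Each of the following is a shift algebra:
\begin{enumerate}
\item $(\{T\}'\cap\cR,T)$, where $T=uf(v)$ and $f\ne0$ almost everywhere;
\item $(\{B\}',B)$, where $B$ is an injective weighted shift;
\item $(H^\infty(\Omega),z)$, where $\Omega$ is a disc or an annulus.
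\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the automorphisms $\pi_z(u)=zu$, $\pi_z(v)=v$, which are implemented on
$L^2(\cR)$. An element $y\in\cA_n$ belongs to $u^nW^*(v)$. The operator $T$ is
invertible in the algebra of operators affiliated with $\cR$, and there
$T^{-n}y=h(v)$ for a measurable function $h$. As $h(v)$ commutes with $T$, we
have $h(\alpha z)=h(z)$ almost everywhere. So $h$ is a constant $c$, and
$y=cT^n$. If $n<0$ and $c\ne0$, then $T^{-1}=c^{-1}yT^{-n-1}$ is bounded.

(2) Use $U_ze_j=z^je_j$. An element $y\in\cA_n$ maps $e_j$ into $\bC e_{j+n}$,
and $w_jye_{j+1}=Bye_j$. Since $B$ is injective, $y$ is determined by $ye_0$.
Hence $\dim\cA_n\leqslant1$, which settles the case $n\in\Lambda$. Let $n<0$.
In the unilateral case $ye_0=0$, so $y=0$. In the bilateral case $B$ has dense
range. So if $y\ne0$, then $yB^{-n}=B^{-n}y$ is a nonzero element of
$\cA_0=\bC1$, and $B$ is invertible.

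(3) Let $H^\infty(\Omega)$ act on $L^2(\Omega)$ by multiplication, and use
rotations.
\end{proof}

\section{Weighted shift operators}\label{sec:shift}

For a weighted shift $B$ and a finite interval $J$ of indices, let $B_J$ be the
compression of $B$ to $\operatorname{span}\{e_j\colon j\in J\}$. For an
ordinary polynomial $p$, the operator $p(B_J)$ is the compression of $p(B)$.
Therefore
\begin{equation}\label{eq:blocks}
\|p(B_J)\|\text{ increases with }J,\qquad \|p(B)\|=\sup_J\|p(B_J)\|.
\end{equation}

\subsection{Weighted shift models}

For $g\in L^\infty(\bT,\mu)$, let $B_{g,z}$ and $S_{g,z}$ be the bilateral and
unilateral shifts with weights $w_j=g(\alpha^jz)$. Since
$ug(v)\cdot u^jh(v)=u^{j+1}g(\alpha^jv)h(v)$, the operator $ug(v)$ on
$L^2(\cR)$ is unitarily equivalent to $\int_\bT^\oplus B_{g,z}\,d\mu(z)$.

\begin{lemma}\label{lem:fibers}
For almost every $z\in\bT$, all polynomials $p$ satisfy
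\[
\|p(ug(v))\|=\|p(B_{g,z})\|=\|p(S_{g,z})\|.
\]
Moreover, for almost every $z$, the shift $B_{g,z}$ is invertible exactly when
$ug(v)$ is, and then the first equality extends to Laurent polynomials.
\end{lemma}

\begin{proof}
By ergodicity, $\inf_j|g(\alpha^jz)|=\operatorname{ess\,inf}|g|$ almost
everywhere. This gives the assertion on invertibility. For the norms, it
suffices to treat the countably many $p$ with coefficients in
$\mathbb Q+i\mathbb Q$, one at a time. As $B_{g,\alpha z}$ is unitarily
equivalent to $B_{g,z}$, the function $\|p(B_{g,z})\|$ is almost everywhere
constant, hence equal to its essential supremum $\|p(ug(v))\|$.

Put $h(z)=\|p(S_{g,z})\|$. By \eqref{eq:blocks}, $h(\alpha z)\leqslant h(z)$
and $\|p(B_{g,z})\|=\sup_{k\geqslant0}h(\alpha^{-k}z)$. The two sides of the
inequality have the same integral, so they agree almost everywhere. The
supremum is then $h(z)$ almost everywhere.
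\end{proof}

\begin{theorem}\label{thm:model}
Let $T=uf(v)$, where $f\ne0$ almost everywhere. For almost every $z$, the shift
$B_{f,z}$ is injective, and $\{T\}'\cap\cR$ is isometrically isomorphic to
$\{B_{f,z}\}'$ by a map taking $T$ to $B_{f,z}$. If $T$ is not invertible, the
same is true of $S_{f,z}$.
\end{theorem}

\begin{proof}
For almost every $z$, no weight $f(\alpha^jz)$ vanishes. By
Lemmas~\ref{lem:examples} and~\ref{lem:fibers}, Lemma~\ref{lem:comparison}
applies with $C=1$.
\end{proof}

\subsection{Weighted shift realization}

The following construction treats unilateral and bilateral shifts together.

\begin{lemma}\label{lem:realization}
Let $B$ be an injective weighted shift and let $0<\varepsilon<1$. There is a
noninvertible $T=uf(v)\in\cR$, with $f\ne0$ almost everywhere, such that
\[
\|p(B)\|\leqslant\|p(T)\|\leqslant(1+\varepsilon)\|p(B)\|
\qquad\text{for all polynomials }p.
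\]
\end{lemma}

\begin{proof}
We may assume that $\|B\|=1$. A \emph{segment} of length $n$ is a list
$z,\alpha z,\dots,\alpha^{n-1}z$. We use repeatedly that almost every orbit
enters a given set of positive measure infinitely often in both directions.

Choose a closed nowhere dense set $D\subseteq\bT$ with $\mu(D)>0$. A \emph{gap}
is the segment, possibly empty, between two consecutive visits to $D$. The
complement of $\bigcup_{j=0}^{m}\alpha^{-j}D$ is open and nonempty for each
$m$, so almost every orbit has arbitrarily long gaps. Let $g=0$ on $D$. Along a
gap of length $m$, let $g$ take the successive values $w_k,\dots,w_{k+m-1}$,
where $k=0$ if $B$ is unilateral and $k=-\lfloor m/2\rfloor$ if $B$ is
bilateral. Then almost every $B_{g,z}$ is a direct sum of blocks
$B_{\{k,\dots,k+m\}}$, and these intervals exhaust the index set of $B$. By
\eqref{eq:blocks} and Lemma~\ref{lem:fibers}, the operator $G=ug(v)$ satisfies
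$\|p(G)\|=\|p(B)\|$.

It remains to remove the zeros. Choose a point $z_0$ all of whose neighborhoods
meet $D$ in positive measure. For $z\in D$, let $\rho(z)$ be the greatest
length of a segment that contains $z$ and contains no point of $D$ strictly
closer to $z_0$ than $z$. This measurable function is finite almost everywhere,
since almost every orbit enters each set $D\cap\{w\colon|w-z_0|<1/l\}$,
$l\geqslant1$, in both directions. Define
\[
\varepsilon_n=\varepsilon2^{-n}\|B^n\|,\qquad
f(z)=\begin{cases}g(z),&z\notin D,\\
\varepsilon_{\rho(z)},&z\in D,\end{cases}
\qquad T=uf(v).
\]
The numbers $\varepsilon_n$ are positive and decrease to $0$, and
$0<|f|\leqslant1$ almost everywhere.

Suppose that a segment of length $n$ meets $D$. Among its points in $D$, one
closest to $z_0$ has $\rho\geqslant n$, so $|f|\leqslant\varepsilon_n$ there.
This has two consequences. First, $\operatorname{ess\,inf}|f|=0$, so $T$ is not
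invertible. Second, along such a segment the product of the values of $f$ has
modulus at most $\varepsilon_n$, while the product for $g$ is $0$. Along all
other segments the two products agree. Hence
$\|T^n-G^n\|\leqslant\varepsilon_n$. For $p(z)=\sum c_nz^n$, the estimate
\eqref{eq:coeff} now gives
\[
\|p(T)-p(G)\|\leqslant
\varepsilon\sum_{n\geqslant1}2^{-n}|c_n|\,\|B^n\|\leqslant\varepsilon\|p(B)\|.
\]
This proves the upper bound. Since $f=g$ on the gaps, the blocks above are
still compressions of $B_{f,z}$ to intervals. The lower bound follows from
\eqref{eq:blocks} and Lemma~\ref{lem:fibers}.
\end{proof}

\begin{theorem}\label{thm:realization}
Let $B$ be an injective noninvertible weighted shift, unilateral or bilateral,
and let $T$ be as in Lemma~\ref{lem:realization}. There is an algebra
isomorphism $\Phi\colon\{T\}'\cap\cR\to\{B\}'$ with $\Phi(T)=B$, $\|\Phi\|=1$,
and $\|\Phi^{-1}\|\leqslant1+\varepsilon$.
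\end{theorem}

\begin{proof}
Both shift algebras have $\Lambda=\bZ_{\geqslant0}$, so
Lemma~\ref{lem:comparison} applies.
\end{proof}

\section{\texorpdfstring{$K_0$}{K0}-groups of relative commutants}\label{sec:K0}

Idempotent matrices $P$ and $Q$ over an algebra are \emph{equivalent} if $P=XY$
and $Q=YX$ for rectangular matrices $X$ and $Y$. A commutative unital Banach
algebra is \emph{projective free} if every idempotent matrix is equivalent to
an identity matrix $I_k$, $k\geqslant0$. Applying a character shows that $k$ is
unique, so such an algebra has $K_0\cong\bZ$.

\subsection{Two classical lemmas}

We use the Beurling--Lax--Halmos theorem \cite{Halmos}. It says that every
nonzero closed subspace of $H^2(\bD,\bC^n)$ invariant under multiplication by
$z$ has the form $\Theta H^2(\bD,\bC^k)$, where $\Theta$ is \emph{inner}: a
bounded holomorphic $n\times k$ matrix function whose boundary values are
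isometries almost everywhere. Furthermore, $\Theta$ is unique up to a constant
unitary factor on the right.

The next lemma is known; see \cite[Theorem 1.5]{BS}. Lifting from the annulus
to the disc is a standard device in the theory of bundle shifts \cite{AD}.

\begin{lemma}\label{lem:projfree}
If $\Omega$ is a disc or an annulus, then $H^\infty(\Omega)$ is projective
free.
\end{lemma}

\begin{proof}
Let $P\in M_n(H^\infty(\bD))$ be a nonzero idempotent. Its range on
$H^2(\bD,\bC^n)$ is closed and invariant, so it equals $\Theta H^2(\bD,\bC^k)$
with $\Theta$ inner. The bounded boundary function $F=\Theta^*P$ maps $H^2$
into $H^2$, so it is holomorphic. We have $\Theta F=P$ and
$F\Theta=\Theta^*\Theta=I_k$. This proves the case of a disc.

Let $\Omega=\{a<|z|<b\}$. Take a conformal map $\ell$ of $\bD$ onto the strip
$\log a<\operatorname{Re}\zeta<\log b$, and let $\gamma$ be the automorphism of
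$\bD$ with $\ell\circ\gamma=\ell+2\pi i$. Composition with $e^\ell$ identifies
$H^\infty(\Omega)$ with the $\gamma$-invariant functions in $H^\infty(\bD)$.
Suppose that $P$ above is $\gamma$-invariant. Composition with $\gamma$ is
invertible on $H^2$ and maps $PH^2$ onto itself. So the inner function
$\Theta\circ\gamma$ has the same range as $\Theta$, and
$\Theta\circ\gamma=\Theta e^{2\pi iA}$ for a constant self-adjoint matrix $A$.
From $(\Theta F)\circ\gamma=\Theta F$ we get $F\circ\gamma=e^{-2\pi iA}F$. Thus
\[
X=\Theta e^{-\ell A},\qquad Y=e^{\ell A}F
\]
are $\gamma$-invariant. They are bounded because $\operatorname{Re}\ell$ is
bounded, and they satisfy $XY=P$ and $YX=I_k$.
\end{proof}

For the rest of this section, $T=uf(v)$ with $f\ne0$ almost everywhere. Put
$b=r(T)$. Put $a=r(T^{-1})^{-1}$ if $T$ is invertible, and $a=0$ otherwise. The
spectrum is the same as for a weighted shift \cite{Shields}; compare
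\cite[Theorem 3.3]{ZFS} and \cite[Section 6]{FJMS}.

\begin{lemma}\label{lem:spectrum}
We have $\sigma(T)=\{\lambda\in\bC\colon a\leqslant|\lambda|\leqslant b\}$.
\end{lemma}

\begin{proof}
The spectrum is a nonempty closed subset of this set, and it is rotation
invariant since $\pi_z(T)=zT$. It is therefore enough to show that a nonzero
$\lambda\notin\sigma(T)$ satisfies $|\lambda|\geqslant b$ or
$|\lambda|\leqslant a$. By \eqref{eq:coeff}, the coefficients $c_n$ of
$(\lambda-T)^{-1}$ satisfy $\lambda c_n-c_{n-1}=\delta_{n,0}$, and
$|c_n|\,\|T^n\|$ is bounded for $n\in\Lambda$. If $c_0\ne0$, then
$c_n=\lambda^{-n}c_0$ for $n\geqslant0$, whence $b\leqslant|\lambda|$.
Otherwise $c_{-1}\ne0$. Then $T$ is invertible and
$c_{-1-n}=\lambda^nc_{-1}$ for $n\geqslant0$, whence $|\lambda|\leqslant a$.
\end{proof}

\subsection{\texorpdfstring{$K_0$}{K0}-groups of homogeneous operators}

We begin with parts (2) and (3) of Theorem~\ref{thmB}. Recall von Neumann's
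inequality \cite{vN}: $\|p(x)\|\leqslant\max_{|z|=1}|p(z)|$ for every
contraction $x$ and polynomial $p$.

\begin{proposition}\label{prop:Hinfty}
Assume that $\|T\|=b$. If $T$ is not invertible, let $\Omega=\{|z|<b\}$. If $T$
is invertible, assume also that $\|T^{-1}\|=a^{-1}$ and $a<b$, and let
$\Omega=\{a<|z|<b\}$. Then $\{T\}'\cap\cR\cong H^\infty(\Omega)$ as Banach
algebras, and $K_0(\{T\}'\cap\cR)\cong\bZ$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:comparison}, \ref{lem:examples}, and~\ref{lem:projfree}, it
suffices to show that
$\|p\|_\Omega\leqslant\|p(T)\|\leqslant C\|p\|_\Omega$ for all
$\Lambda$-polynomials $p$, where $\|\cdot\|_\Omega$ is the supremum norm. The
lower bound follows from Lemma~\ref{lem:spectrum}. For the disc, von Neumann's
inequality gives the upper bound with $C=1$.

For the annulus we argue as in \cite[Proposition 23]{Shields}. Let
$p=\sum c_nz^n$ with $\|p\|_\Omega=1$, and split it as $p=p_++p_-$ according to
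$n\geqslant0$ or $n<0$. Cauchy's estimates give
$|c_n|\leqslant\min(a^{-n},b^{-n})$. With $K=\sum_{n\geqslant0}(a/b)^n$, we get
$|p_-|\leqslant K$ on $|z|=b$ and $|p_+|\leqslant K$ on $|z|=a$. Hence
$|p_+|\leqslant1+K$ on $|z|=b$ and $|p_-|\leqslant1+K$ on $|z|=a$. Von
Neumann's inequality for $T/b$ and $aT^{-1}$ yields
$\|p(T)\|\leqslant2(1+K)$.
\end{proof}

Part (1) reduces to the same lemma by the usual approximation of idempotents.

\begin{proposition}\label{prop:Atheta}
If $f$ is continuous, then $\cA=\{T\}'\cap\cA_\theta$ is projective free. In
particular, $K_0(\cA)\cong\bZ$.
\end{proposition}

\begin{proof}
The commutative Banach algebra $\cA$ is inverse closed in $\cR$, so $T$ has the
same spectrum in both. The map $z\mapsto\pi_z(x)$ is norm continuous for
$x\in\cA_\theta$. By Fej\'er approximation, the $\Lambda$-polynomials in $T$
are norm dense in $\cA$.

Let $P\in M_n(\cA)$ be an idempotent and let $\Gamma$ be the circle
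$|\zeta-1|=1/2$. Choose a matrix $p$ of $\Lambda$-polynomials with $p(T)$ so
close to $P$ that its spectrum misses $\Gamma$ and the idempotent
\[
P'=\frac1{2\pi i}\int_\Gamma(\zeta-p(T))^{-1}\,d\zeta
\]
satisfies $\|P'-P\|<\|2P-1\|^{-1}$. Then $1+(P'-P)(2P-1)$ is invertible and
conjugates $P$ to $P'$.

Each $\lambda\in\sigma(T)$ is the value at $T$ of a character of $\cA$.
Applying this character entrywise, we see that $\zeta-p(\lambda)$ is invertible
for $\zeta\in\Gamma$. By compactness and Lemma~\ref{lem:spectrum}, this remains
true for $\lambda\in\overline\Omega$, where $\Omega\supseteq\sigma(T)$ is a
suitable disc if $T$ is not invertible, and a suitable annulus if it is. So
\[
Q(\lambda)=\frac1{2\pi i}\int_\Gamma(\zeta-p(\lambda))^{-1}\,d\zeta
\]
is an idempotent in $M_n(H^\infty(\Omega))$. It is equivalent to some $I_k$ by
Lemma~\ref{lem:projfree}. The holomorphic functional calculus of $T$ is a
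continuous unital homomorphism $H^\infty(\Omega)\to\cA$, and it takes $Q$ to
$P'$. Thus $P'$, and hence $P$, is equivalent to $I_k$.
\end{proof}

\section{Strong generators and strongly irreducible indices}\label{sec:SG}

Throughout this section,
\[
T=u(1-v),\qquad\text{so that}\qquad vT=\alpha Tv.
\]
Let $\cN$ be a von Neumann algebra with a faithful normal semifinite trace
$\Tr$, containing $\cR$ as a von Neumann subalgebra with the same identity. We
call $x\in\cN$ \emph{trace class} if $\|x\|_1=\Tr|x|<\infty$. Such elements
form a two-sided ideal, and each gives a normal functional $y\mapsto\Tr(yx)$.
Since $v$ is a Haar unitary, $1-v$ has dense range, and the Riemann--Lebesgue
lemma gives
\begin{equation}\label{eq:RL}
\lim_{|n|\to\infty}\Tr(v^nx)=0\qquad\text{for every trace-class }x.
\end{equation}

\subsection{A trace identity}

The particular form of the weight enters through the following lemma.

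\begin{lemma}\label{lem:trace}
If $x\in\cN$ is trace class and commutes with $T$, then
\[
\Tr(v^nxv^{-n}x)=\Tr(x^2)\qquad\text{for all }n\in\bZ.
\]
\end{lemma}

\begin{proof}
We first show that a trace-class $w$ with $wT=\lambda Tw$ and $\lambda\ne1$ has
trace zero. The relation reads $u^*wu(1-v)=\lambda(1-v)w$. Multiply by $v^j$
and take traces. This shows that the numbers
\[
b_j=\Tr\bigl(v^j(u^*wu-\lambda w)\bigr)
\]
satisfy $b_j=b_{j+1}$. They tend to $0$ by \eqref{eq:RL}, so
$(1-\lambda)\Tr(w)=b_0=0$.

Now put $x'=u^*xu$ and
\[
c(m,n)=\Tr(v^mxv^{-n}x),\qquad d(m,n)=\Tr(v^mx'v^{-n}x).
\]
The operator $w=v^mxv^{-n}x$ satisfies $wT=\alpha^{m-n}Tw$. Hence $c(m,n)=0$
unless $m=n$. The relation $Tx=xT$ reads $(1-v)x=x'(1-v)$, and therefore
\[
c(m,n)-c(m+1,n)=d(m,n)-d(m,n-1).
\]
Fix $m$ and sum over $|n|\leqslant N$, where $N>|m|$. Only two terms survive on
the left, and the right side telescopes:
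\[
c(m,m)-c(m+1,m+1)=d(m,N)-d(m,-N-1).
\]
The right side tends to $0$ as $N\to\infty$, by \eqref{eq:RL}. Thus $c(m,m)$ is
independent of $m$, and $c(0,0)=\Tr(x^2)$.
\end{proof}

\subsection{Idempotents under irreducible inclusions}

Averaging the identity over $n$ rules out idempotents.

\begin{proposition}\label{prop:idempotent}
Suppose that $\cR'\cap\cN=\bC1$. If $e\in\cN$ is a nonzero trace-class
idempotent commuting with $T$, then $e=1$.
\end{proposition}

\begin{proof}
The range projection $p$ of $e$ satisfies $pe=e$ and $ep=p$, so
$\Tr(e)=\Tr(p)>0$. Put
\[
e_k=\frac1k\sum_{n=1}^kv^nev^{-n}.
\]
These operators commute with $T$ and satisfy
$\|ve_kv^*-e_k\|\leqslant2\|e\|/k$. Pass to a subnet converging ultraweakly to
some $y\in\cN$; all limits below are along this subnet. Then $y$ commutes with
$v$ and $T$, so $(uy-yu)(1-v)=0$. As $1-v$ has dense range, $y$ commutes with
$u$. Hence $y=\lambda1$ for a scalar $\lambda$. By Lemma~\ref{lem:trace},
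\[
\lambda\Tr(e)=\lim\Tr(e_ke)=\Tr(e^2)=\Tr(e),
\]
so $\lambda=1$.

For every projection $q\in\cN$ of finite trace, we now have
$\Tr(q)=\lim\Tr(e_kq)\leqslant\|e\|_1$. By semifiniteness, $\Tr(1)<\infty$. We
may therefore take $q=1$, which gives $\Tr(1)=\lim\Tr(e_k)=\Tr(e)=\Tr(p)$. Thus
$p=1$ and $e=ep=p=1$.
\end{proof}

\subsection{A strong generator}

We recall the basic construction; see \cite[Section 3]{Jones} or
\cite[Chapter 4]{SS}. Let $\cP\subseteq\cR$ be a von Neumann subalgebra, let
$e_\cP$ be the projection of $L^2(\cR)$ onto $L^2(\cP)$, and let $J$ be the
canonical conjugation on $L^2(\cR)$. Then $e_\cP$ commutes with $\cP$, and the
von Neumann algebra $\langle\cR,e_\cP\rangle$ equals $J\cP'J$. It carries a
faithful normal semifinite trace with $\Tr(e_\cP)=1$. Since $\cR'=J\cR J$, we
have
\begin{equation}\label{eq:basic}
\cR'\cap\langle\cR,e_\cP\rangle=J(\cP'\cap\cR)J.
\end{equation}

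\begin{theorem}\label{thm:SG}
The operator $T=u(1-v)$ is strongly irreducible relative to every type
$\mathrm{II}_1$ factor $\cM\supseteq\cR$ with $\cR'\cap\cM=\bC1$. It is also a
strong generator of $\cR$.
\end{theorem}

\begin{proof}
Every element of $\cM$ is trace class, so the first assertion is
Proposition~\ref{prop:idempotent} with $\cN=\cM$.

Let $X\in\cR$ be invertible and put $\cP=W^*(XTX^{-1})$. If $q$ is a projection
in $\cP'\cap\cR$, then $X^{-1}qX$ is an idempotent commuting with $T$. The
first assertion, with $\cM=\cR$, shows that $q$ is $0$ or $1$. So
$\cP'\cap\cR=\bC1$. By \eqref{eq:basic}, Proposition~\ref{prop:idempotent}
applies to $\cN=\langle\cR,e_\cP\rangle$. In this algebra, $X^{-1}e_\cP X$ is a
nonzero trace-class idempotent commuting with $T$. Hence $e_\cP=1$, that is,
$\cP=\cR$.
\end{proof}

\begin{remark}
The unitaries $u$ and $-u^*v$ generate $\cR$ and satisfy the same relation as
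$u$ and $v$. Applied to this pair, Theorem~\ref{thm:SG} shows that $u+v$ has
both properties. These operators are not invertible, whereas the strong
generator of \cite{FJMS} is. Invertibility is not part of Theorem~\ref{thmC}.
\end{remark}

\subsection{Applications}

We finish with the deduction of parts (2) and (3) of Theorem~\ref{thmC}, which
is that of \cite{FJMS}. It uses two standard theorems. By Popa \cite{Popa},
every type $\mathrm{II}_1$ factor with separable predual has an irreducible
subfactor isomorphic to $\cR$. By Connes \cite{Connes}, every
infinite-dimensional subfactor of $\cR$ is isomorphic to $\cR$.

\begin{corollary}\label{cor:applications}
Every type $\mathrm{II}_1$ factor with separable predual contains a strongly
irreducible operator. Every irreducible subfactor $\cR_0\subseteq\cR$ is
generated by an operator $T_0$ that is strongly irreducible relative to $\cR$;
in particular, $[\cR:\cR_0]=[\cR:W^*(T_0)]$.
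\end{corollary}

\begin{proof}
For the first assertion, apply Theorem~\ref{thm:SG} to the inclusion given by
Popa's theorem. For the second, $\cR_0$ is infinite dimensional because it is
irreducible, so it is isomorphic to $\cR$. Apply Theorem~\ref{thm:SG} to the
inclusion $\cR_0\subseteq\cR$.
\end{proof}

\end{document}
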